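# A short proof of the Curto–Yoon theorem on k-hyponormality of powers of weighted shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge1$, Curto and Yoon constructed a commuting pair of subnormal weighted shifts $(T_1,T_2)$ that is not $k$-hyponormal, although $(T_1^h,T_2^\ell)$ is $k$-hyponormal for all $h\ge2$ and $\ell\ge1$. They also found the exact parameter range for this behaviour. We give a short, self-contained proof of the exact result, without determinants. The method puts their recursively defined threshold in closed form and proves a conjecture from their paper.

## 1. The theorem

For a commuting pair $T=(T_1,T_2)$ and $u\in\mathbb Z_+^2$, write $T^u=T_1^{u_1}T_2^{u_2}$ and $|u|=u_1+u_2$. The pair is *$k$-hyponormal* if the operator matrix $([T^{*v},T^u])_{1\le|u|,|v|\le k}$, with row index $u$, is positive. Let $\mathfrak H_k$ be the class of $k$-hyponormal commuting pairs of subnormal operators.

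If $T$ is a commuting 2-variable weighted shift on $\ell^2(\mathbb Z_+^2)$, the vectors $\phi_u=T^ue_{(0,0)}$ form an orthogonal basis, and $T^u\phi_v=\phi_{u+v}$. The *moments* of $T$ are $\gamma_u=\|\phi_u\|^2$.

For $0<\kappa<1$ and $0<a\le1/\sqrt2$, let $W=(T_1,T_2)$ be the following shift, introduced in [CLY1].

- On the bottom row, $T_1$ has weights $\alpha_0=\kappa\sqrt{3/4}$ and $\alpha_m=\sqrt{(m+1)(m+3)}/(m+2)$ for $m\ge1$. On every other row it has weights $a,1,1,\dots$.
- On column $m$, $T_2$ has weights $\beta_m,1,1,\dots$, where $\beta_0=\kappa$ and $\beta_m=a\kappa/(\alpha_0\cdots\alpha_{m-1})$ for $m\ge1$.

The products of weights telescope, and the moments are
$$
\gamma_{(0,0)}=1,\quad \gamma_{(m,0)}=\frac{\kappa^2}{2}\Big(1+\frac1{m+1}\Big),\quad \gamma_{(0,n)}=\kappa^2,\quad \gamma_{(m,n)}=a^2\kappa^2\qquad(m,n\ge1).\tag{1}
$$
We write $W^{(h,\ell)}$ for the pair $(T_1^h,T_2^\ell)$. Put
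$$
P_k(h)=\prod_{j=1}^k\frac{jh}{jh+1},\qquad
B_k(h)=\begin{cases}\dfrac{2}{2h+3}\big(1-P_1(h)^2\big),&k=1,\\[2mm] 1-P_k(h)^2,&k\ge2.\end{cases}
$$

**Theorem 1** (Curto–Yoon [CY, Theorem 4.8], in closed form). *Let $a=1/\sqrt2$. For all integers $k,h,\ell\ge1$,*
$$
W^{(h,\ell)}\in\mathfrak H_k\iff \kappa^2\le\frac2{2+B_k(h)}.\tag{2}
$$
*Hence $W^{(h,\ell)}\in\mathfrak H_k$ and $W\notin\mathfrak H_k$ if and only if*
$$
\frac2{2+B_k(1)}<\kappa^2\le\frac2{2+B_k(h)}.\tag{3}
$$
*This happens for all $h\ge2$ and $\ell\ge1$ simultaneously if and only if (3) holds with $h=2$. For every $k$, such values $\kappa\in(0,1)$ exist.*

**Agreement with the statement in [CY].** For $k\ge2$, the left endpoint in (3) is $2(k+1)^2/(3k^2+6k+2)$, because $P_k(1)=1/(k+1)$. The right endpoint is written in [CY] as $2/(2+b(k,h))$, where
$$
b(1,h)=\frac{2h+1}{(h+1)^2},\qquad b(j,h)=\Big[b(j-1,h)+\frac{2jh+1}{(jh)^2}\Big]\Big(\frac{jh}{jh+1}\Big)^2 .
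$$
This recursion says that $1-b(j,h)=(1-b(j-1,h))\big(\frac{jh}{jh+1}\big)^2$, so $b(k,h)=1-P_k(h)^2$.

For $k=1$ and $h=2$, (3) reads $20/23<\kappa^2\le63/68$, the interval in [CY]. As in the proof given there, this is the interval for all $h\ge2$ at once. For a single $h\ge3$, the exact interval is the larger one given by (3).

### Previous work

Curto, Lee and Yoon found the thresholds for $W$ itself [CLY1] and compared the hyponormality of $W$ and $W^{(2,1)}$ [CLY2]. Curto and Park [CP, §4] had computed the analogous one-variable thresholds for $k=1,2$.

The only earlier proof of Theorem 1 that I know is the one in [CY]. It proceeds as follows.

1. It evaluates a generalized Hilbert determinant by repeated row and column operations.
2. It compares determinants of successive sizes to obtain a positivity criterion.
3. It splits $W^{(h,\ell)}$ into $h\ell$ summands and discards all but one, using an earlier joint subnormality theorem.
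4. It reduces the remaining moment matrix to a generalized Hilbert matrix by Smul'jan's lemma.
5. It compares the resulting recursive bound, by induction, with the thresholds imported from [CLY1].

### What is new

The proof below replaces these steps by one observation. Up to a scalar, the numbers (1) are the moments of Lebesgue measure on a segment, plus two unit masses, plus a mass of either sign at the origin. For $k\ge2$, the unit masses can be removed by interpolation. The threshold is then determined by the distance in $L^2[0,1]$ from $1$ to the span of $s^h,\dots,s^{kh}$, and one partial fraction expansion gives that distance.

The two lemmas we use are known. Lemma 2 is the moment criterion of [CLY1, Theorem 2.4], stated directly for powers. Lemma 3 is a case of the classical Müntz–Szász distance formula, and its extremal function is a Müntz–Legendre polynomial; see [BEZ]. Signed representing measures for one-variable shifts are studied in [BCE].

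Both lemmas are proved here in full. The only outside result used for Theorem 1 is the easy half of Berger's theorem [Co]: *a unilateral weighted shift whose moments are those of a probability measure on $[0,1]$ is subnormal.*

Section 2 is the whole proof of Theorem 1. The later sections are supplements. Section 3 finds the thresholds for all $a\le1/\sqrt2$ and proves the conjecture in [CY, Remark 5.6]; to my knowledge these results are new. Section 4 reproves the necessary conditions for power invariance in [CY, Theorem 5.1].

## 2. Proof of Theorem 1

Given a commuting 2-variable weighted shift $T$, define a linear functional on $\mathbb R[s,t]$ by $L(s^mt^n)=\gamma_{(m,n)}$.

**Lemma 2.** *The pair $(T_1^h,T_2^\ell)$ is $k$-hyponormal if and only if*
$$
L\big(s^mt^n\,p(s^h,t^\ell)^2\big)\ge0\tag{4}
$$
*for all $m,n\ge0$ and all $p\in\mathbb R[s,t]$ of total degree at most $k$.*

*Proof.* Let $E=\{(hi,\ell j):i,j\ge0,\ i+j\le k\}$. For vectors $(x_u)_{u\in E}$, put
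$$
Q=\sum_{u,v\in E}\langle T^ux_v,T^vx_u\rangle
=\Big\|\sum_{u\in E}T^{*u}x_u\Big\|^2+\sum_{u,v\in E\setminus\{0\}}\langle[T^{*v},T^u]x_v,x_u\rangle .
$$
Since $x_0$ can be chosen to make the norm vanish, $k$-hyponormality is equivalent to $Q\ge0$ for all $(x_u)$.

By density it suffices to take finite sums $x_u=\sum_r\zeta_{r,u}\phi_{r+u}$, over $r\in\mathbb Z^2$ with $r+u\ge0$ coordinatewise. Orthogonality gives
$$
Q=\sum_{r\in\mathbb Z^2}\ \sum_{u,v\in E_r}\gamma_{r+u+v}\,\zeta_{r,v}\overline{\zeta_{r,u}},\qquad E_r=\{u\in E:r+u\ge0\}.
$$
So the condition is that each real symmetric matrix $(\gamma_{r+u+v})_{u,v\in E_r}$ be positive semidefinite. For $r=(m,n)\ge0$, this is (4).

The other $r$ impose nothing further. If $E_r\neq\emptyset$ and $d$ is its coordinatewise minimum, then $r+d\ge0$ and $E_r-d\subseteq E$. Thus the matrix for $r$ is a principal submatrix of the matrix for $r+2d\ge0$. ∎

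Let $V\subset L^2[0,1]$ be the real span of $1,s^h,\dots,s^{kh}$, and write $P=P_k(h)$.

**Lemma 3.** $\ \min\big\{\int_0^1f^2\,ds: f\in V,\ f(0)=1\big\}=P^2$.

*Proof.* Expand in partial fractions
$$
R(z):=\frac1{z+1}\prod_{j=1}^k\frac{jh-z}{z+jh+1}=\sum_{j=0}^k\frac{g_j}{z+jh+1},
$$
and put $g(s)=\sum_{j=0}^kg_js^{jh}$. Then $\int_0^1s^zg\,ds=R(z)$ for $z\ge0$. Since $R(0)=P$ and $R(h)=\dots=R(kh)=0$,
$$
\int_0^1fg\,ds=Pf(0)\qquad(f\in V).\tag{5}
$$
The value $g(0)=g_0$ is the residue of $R$ at $-1$, which is $1/P$. Taking $f=g$ in (5) gives $\int_0^1g^2\,ds=1$. By Cauchy–Schwarz, $P^2f(0)^2\le\int_0^1f^2\,ds$, with equality for $f=Pg$. ∎

**Proof of Theorem 1.** The bottom row of $T_1$ has the moments of the probability measure $(1-\kappa^2)\delta_0+\frac{\kappa^2}2(ds+\delta_1)$. Every other row of $T_1$, and every column of $T_2$, has weights $\beta,1,1,\dots$ with $\beta\le1$, and so has the moments of $(1-\beta^2)\delta_0+\beta^2\delta_1$. Hence $T_1$, $T_2$ and their powers are subnormal. It remains to test (4).

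Put $c=3-2/\kappa^2$. Checking on monomials with (1), we find
$$
\frac2{\kappa^2}L(F)=\int_0^1F(s,0)\,ds+F(0,1)+F(1,1)-c\,F(0,0).\tag{6}
$$
The polynomial $F=s^mt^np(s^h,t^\ell)^2$ is nonnegative on $[0,1]^2$, so $L(F)\ge0$ whenever $F(0,0)=0$. We may therefore assume that $m=n=0$ and, after scaling, that $p(0,0)=1$. Thus $W^{(h,\ell)}\in\mathfrak H_k$ if and only if
$$
c\le\lambda:=\inf_{\substack{\deg p\le k\\ p(0,0)=1}}\Big(\int_0^1p(s^h,0)^2\,ds+p(0,1)^2+p(1,1)^2\Big).
$$

*Suppose $k\ge2$.* Lemma 3 gives $\lambda\ge P^2$. Let $q(s^h)$ be the minimizer in that lemma, and put
$$
p(s,t)=q(s)-t\big((1-s)q(0)+sq(1)\big).\tag{7}
$$
Then $\deg p\le k$, $p(s,0)=q(s)$ and $p(0,1)=p(1,1)=0$. Hence $\lambda=P^2=1-B_k(h)$.

*Suppose $k=1$.* Write $p=1+xs+yt$. The minimum of $(1+y)^2+(1+x+y)^2$ over $y$ is $x^2/2$. Hence
$$
\lambda=\min_x\Big(1+\frac{2x}{h+1}+\frac{x^2}{2h+1}+\frac{x^2}2\Big)=1-\frac{2(2h+1)}{(2h+3)(h+1)^2}=1-B_1(h).
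$$

In both cases, $c\le\lambda$ is the inequality in (2). Applying (2) also with $h=\ell=1$ gives (3). Finally, each factor $jh/(jh+1)$ lies in $(0,1)$ and increases strictly with $h$. So $B_k(h)$ is positive and strictly decreasing in $h$, which gives the last two assertions. ∎

## 3. All $a\le1/\sqrt2$: a conjecture of Curto and Yoon

For $0<a\le1/\sqrt2$, [CY, Corollary 5.5] states that $W\in\mathfrak H_2$ implies $W^{(2,1)}\in\mathfrak H_2$. The same implication for $k>2$ is conjectured in [CY, Remark 5.6]. We prove it for all $k$ and all powers.

Put $w=1-2a^2\in[0,1)$ and
$$
M=k(kh+h+1),\qquad N=w+\frac1{h+1},\qquad D=w+\frac1{2h+1}+\frac{1-w^2}2 .
$$
Define
$$
\lambda_1(h)=1+w-\frac{N^2}{D},\qquad \lambda_k(h)=P_k(h)^2\Big(1+\frac w{1+wM}\Big)\quad(k\ge2).
$$

**Theorem 4.** *For $0<a\le1/\sqrt2$ and all $k,h,\ell\ge1$,*
$$
W^{(h,\ell)}\in\mathfrak H_k\iff\kappa^2\le\frac2{3+w-\lambda_k(h)}.
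$$
*The threshold lies in $(0,1)$ and increases strictly with $h$. In particular, $W\in\mathfrak H_k$ implies $W^{(h,\ell)}\in\mathfrak H_k$ for all $h,\ell\ge1$.*

*Proof.* The operators $T_1,T_2$ are subnormal as before. With $c=3+w-2/\kappa^2$, identity (6) becomes
$$
\frac2{\kappa^2}L(F)=\int_0^1F(s,0)\,ds+wF(1,0)+(1+w)F(0,1)+(1-w)F(1,1)-cF(0,0).
$$
So $W^{(h,\ell)}\in\mathfrak H_k$ if and only if $c$ is at most the infimum of
$$
\int_0^1p(s^h,0)^2\,ds+wp(1,0)^2+(1+w)p(0,1)^2+(1-w)p(1,1)^2\tag{8}
$$
over $\deg p\le k$ and $p(0,0)=1$. We show that this infimum is $\lambda_k(h)$. Since $\lambda_k(h)<1+w$, this gives the stated threshold and places it in $(0,1)$. For monotonicity, we treat $h\ge1$ as a real variable, and primes denote derivatives in $h$.

*The case $k=1$.* Write $p=1+xs+yt$. The last two terms of (8) have minimum $(1-w^2)x^2/2$ over $y$. This leaves $1+w+2Nx+Dx^2$, whose minimum is $\lambda_1(h)$. Moreover,
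$$
\Big(\log\frac{N^2}D\Big)'=\frac2{(2h+1)^2D}-\frac2{(h+1)^2N}<0,
$$
because $(2h+1)^2D\ge w(2h+1)^2+2h+1>(h+1)^2N$. So $\lambda_1$ increases strictly.

*The case $k\ge2$.* By (7), we must minimize $\int_0^1f^2\,ds+wf(1)^2$ over $f\in V$ with $f(0)=1$. Let $V_0=\{f\in V:f(0)=0\}$. The function $g$ of Lemma 3 is a unit vector orthogonal to $V_0$, and
$$
g(1)=\sum_jg_j=\lim_{z\to\infty}zR(z)=(-1)^k.
$$
Next expand
$$
1-\prod_{j=1}^k\frac{z-jh}{z+jh+1}=\sum_{j=1}^k\frac{K_j}{z+jh+1},
$$
and put $K(s)=\sum_{j=1}^kK_js^{jh}\in V_0$. Setting $z=h,\dots,kh$ shows that $\int_0^1\psi K\,ds=\psi(1)$ for all $\psi\in V_0$. Multiplying the expansion by $z$ and letting $z\to\infty$ gives
$$
\|K\|^2=K(1)=\sum_{j=1}^k(2jh+1)=M.
$$

The admissible $f$ are the orthogonal sums $Pg+xK+\psi$, with $x\in\mathbb R$, $\psi\in V_0$ and $\psi(1)=0$. For these,
$$
\int_0^1f^2\,ds+wf(1)^2=P^2+Mx^2+\|\psi\|^2+w\big((-1)^kP+Mx\big)^2 .
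$$
The minimum is $P^2+wP^2/(1+wM)=\lambda_k(h)$. Finally, $0<hM'\le M$ and $M\ge h+1$, so
$$
(\log\lambda_k)'=\sum_{j=1}^k\frac2{h(jh+1)}-\frac{w^2M'}{(1+wM)(1+w+wM)}
\ge\frac2{h(h+1)}-\frac{M'}{M^2}\ge\frac1{h(h+1)}>0 .\qquad∎
$$

As a check, for $k=2$ and $h=1,2$ the thresholds for $\kappa^2$ are
$$
\frac{9(9-16a^2)}{157-360a^2+144a^4}\qquad\text{and}\qquad\frac{225(15-28a^2)}{6238-15015a^2+6300a^4}.
$$
These agree with [CY, Theorem 5.4].

## 4. The necessary conditions for power invariance

Now replace the bottom row of $W$ by a shift with the moments of a probability measure $\xi$ on $[0,1]$, where $q:=\xi(\{1\})\in(0,1)$. Allow $0<a,\kappa\le1$. We still have $\gamma_{(0,n)}=\kappa^2$ and $\gamma_{(m,n)}=a^2\kappa^2$ for $m,n\ge1$.

**Theorem 5** ([CY, Theorem 5.1]).

1. *If all $W^{(h,\ell)}$ are hyponormal, then $\kappa^2\big((a^2-q)^2+q(1-q)\big)\le q(1-q)$.*
2. *If all $W^{(h,\ell)}$ are 2-hyponormal, then $a^2\kappa^2\le q$ and $(1-a^2)\kappa^2\le1-q$.*
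3. *$W$ is jointly subnormal if and only if $a^2\kappa^2\le q$ and $(1-a^2)\kappa^2\le\xi(\{0\})$.*

*Proof.* Put $\eta=\kappa^2\big((1-a^2)\delta_0+a^2\delta_1\big)$. Then $L$ is integration against the signed measure
$$
\mu=\eta\times\delta_1+(\xi-\eta)\times\delta_0.
$$
As $h\to\infty$, $s^h$ converges boundedly on $[0,1]$ to the indicator $\chi$ of $\{1\}$. If all powers are $k$-hyponormal, Lemma 2 therefore gives $\int p(\chi(s),t)^2\,d\mu\ge0$ whenever $\deg p\le k$.

For $k=1$, Cauchy–Schwarz applied to $\chi-q$ and $t-\kappa^2$ gives $\kappa^4(a^2-q)^2\le q(1-q)\kappa^2(1-\kappa^2)$. This is assertion 1. For $k=2$, the choices $p=s(1-t)$ and $p=(1-s)(1-t)$ give assertion 2.

By [JL], a commuting weighted shift is jointly subnormal if and only if its moments are those of a compactly supported positive measure on $\mathbb R_+^2$. A compactly supported signed measure is determined by its moments, by the Weierstrass theorem. So $W$ is jointly subnormal if and only if $\mu\ge0$, that is, $\eta\le\xi$. This is assertion 3. ∎
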